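# A short proof of cutoff for the noisy voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Peres and Steif showed that the noisy voter model on a finite set $S$ has cutoff at time $\frac12\log|S|$ with a bounded window, provided the voting rates are bounded and admit a nearly uniform stationary distribution. Their upper bound rests on coalescing Markov chains, a domination theorem for noisy trees and the mixing profile of the hypercube. We give a short, self-contained proof that uses none of these. It tracks one minus the squared Hellinger affinity, summed over the sites. Voting does not increase this sum and noise contracts it at rate 2, so for arbitrary voting rates the distance to equilibrium at time $t$ is at most $\sqrt{|S|}\,e^{-t}$.

## 1. Introduction

Let $q(x,y)$, $x\ne y$, be the jump rates of a Markov chain on a finite set $S$, and put $q_{\max}:=\max_x\sum_{y\ne x}q(x,y)$. In the *noisy voter model*, each site carries a spin $\pm1$, and two kinds of updates are made at the times of independent Poisson processes:

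1. at rate $q(x,y)$, site $x$ copies the spin of site $y$ (a *vote*);
2. at rate 1, site $x$ replaces its spin by an independent uniform sign (the *noise*).

This defines an irreducible Markov chain on $\{-1,1\}^S$ in which the spin at $x$ flips at rate

$$c(x,\eta)=\frac12+\sum_{y\ne x}q(x,y)\,1\{\eta(y)\ne\eta(x)\}.\tag{1.1}$$

We write $\mu_t^\eta$ for its law at time $t$ when started from $\eta$, $\mu_\infty$ for its stationary law, and $\mathbf 1$ for the all-plus configuration. With $\|P-Q\|:=\frac12\sum_\omega|P(\omega)-Q(\omega)|$ denoting total variation distance, set

$$d(t):=\max_\eta\|\mu_t^\eta-\mu_\infty\|,\qquad t_{\rm mix}(\varepsilon):=\inf\{t\ge0:d(t)\le\varepsilon\}.$$

A superscript $n$ refers to the $n$th member of a sequence of such systems. Our purpose is to give a simple proof of the main result of Cox, Peres and Steif [4].

**Theorem 1** ([4, Theorem 1]). *Let $(S^n,q^n)$ satisfy $|S^n|\to\infty$ and $\sup_nq^n_{\max}<\infty$. Suppose that each $q^n$ has a stationary distribution $\pi^n$ with $\max_x\pi^n(x)\le C\min_x\pi^n(x)$, where $C$ does not depend on $n$. Then for every $\varepsilon\in(0,1)$,*

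$$t^n_{\rm mix}(\varepsilon)=\tfrac12\log|S^n|\,(1+o(1)).\tag{1.2}$$

*More precisely,*

$$\lim_{\alpha\to\infty}\liminf_{n\to\infty}\big\|\mu^{n,\mathbf 1}_{\frac12\log|S^n|-\alpha}-\mu^n_\infty\big\|=1\tag{1.3}$$

*and*

$$\lim_{\alpha\to\infty}\limsup_{n\to\infty}\max_\eta\big\|\mu^{n,\eta}_{\frac12\log|S^n|+\alpha}-\mu^n_\infty\big\|=0.\tag{1.4}$$

*Remark.* As in [4], the upper bound (1.4) needs no hypothesis on $q^n$ or $\pi^n$. We show that the maximum in (1.4) is at most $e^{-\alpha}$ for every $n$.

The model is due to Granovsky and Madras [6], and Ramadas [10] obtained a logarithmic upper bound on its mixing time. On the cycle it is a time change of the stochastic Ising model, for which Lubetzky and Sly [8] proved cutoff with a bounded window. Caddeo and Lubetzky [3] have since found the leading order of the mixing time from any initial state, with any number of opinions, on graphs of subexponential growth. Pedrotti and Salez [9] bound the window of a general Markov process in terms of a local Poincaré constant; their criterion does not locate the cutoff.

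The difficult part of Theorem 1 is (1.4). In [4], one conditions on the dual coalescing chains and obtains a forest of noisy trees. The domination theorem of Evans, Kenyon, Peres and Schulman [5, Theorem 6.1] replaces each tree by a "stringy" one, through an inductive construction of channels. This reduces the problem to known asymptotics for random walk on the hypercube.

We keep from [4] the idea of conditioning on the votes, and the product structure that results. The remaining steps are replaced by one application of the triangle inequality in the plane (Lemma 4). That lemma is known in coding theory. It is a special case of the lower bound on the Bhattacharyya parameter at a check node; see Korada and Urbanke [7] and [11, Exercise 4.62].

The plan of following a quantity that contracts under noise and is subadditive at branchings comes from the reconstruction problem on trees. Borgs, Chayes, Mossel and Roch [2] carry it out with the second moment of the root magnetization; see also [1]. The advantage of the quantity used here is that its subadditivity is immediate and that it bounds total variation directly.

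Our lower bound is Wilson's method [12] with the eigenfunction from [4]. Computing in continuous time removes the need to discretize.

The argument of [4] also yields an exact comparison with the hypercube. We do not use it for Theorem 1, but it is of independent interest and has a brief proof in our setting.

**Theorem 2** ([4, Theorem 3(ii)]). *For fixed $S$ and $t$, the quantity $\max_{\eta,\zeta}\|\mu_t^\eta-\mu_t^\zeta\|$ is largest when $q\equiv0$.*

Section 2 fixes notation and recalls two classical facts about the Hellinger affinity. Section 3 proves Theorem 1 in a nonasymptotic form. Section 4 is a supplement that proves Theorem 2.

## 2. Background

For a Markov kernel $K$ on $\{-1,1\}^S$, let

$$\bar d(K):=\max_{\eta,\zeta}\|K(\eta,\cdot)-K(\zeta,\cdot)\|.$$

This is a convex function of $K$. We write $\bar d(t)$ for its value at the kernel $\eta\mapsto\mu_t^\eta$. Since $\mu_\infty$ is a mixture of the measures $\mu_t^\zeta$, we have $d(t)\le\bar d(t)$. In a product of kernels, the leftmost factor acts first.

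For probability measures $P,Q$ on a finite set, the *Hellinger affinity* is $B(P,Q):=\sum_\omega\sqrt{P(\omega)Q(\omega)}$. We work with

$$D(P,Q):=1-B(P,Q)^2\in[0,1].$$

Write $|P-Q|=|\sqrt P-\sqrt Q|\,(\sqrt P+\sqrt Q)$. The Cauchy–Schwarz inequality gives $4\|P-Q\|^2\le(2-2B)(2+2B)$, that is,

$$\|P-Q\|^2\le D(P,Q).\tag{2.1}$$

Since $B$ is multiplicative over product measures,

$$D\Big(\bigotimes_iP_i,\bigotimes_iQ_i\Big)=1-\prod_i\big(1-D(P_i,Q_i)\big)\le\sum_iD(P_i,Q_i).\tag{2.2}$$

## 3. Proof of Theorem 1

We prove the following bounds for a single system.

**Theorem 3.** *Let $S$, $q$ and $t\ge0$ be arbitrary.*

(i) *If $\pi$ is stationary for $q$ and $\sigma^2:=(1+2q_{\max})\sum_x\pi(x)^2$, then*

$$\|\mu_t^{\mathbf 1}-\mu_\infty\|\ge\frac1{1+4\sigma^2e^{2t}}.$$

(ii) *We have $\bar d(t)\le\sqrt{|S|}\,e^{-t}$.*

To deduce Theorem 1, note that its hypothesis gives $\sum_x\pi(x)^2\le\max_x\pi(x)\le C/|S|$. At time $\frac12\log|S|-\alpha\ge0$, the bound in (i) is therefore at least

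$$\big(1+4C(1+2q_{\max})e^{-2\alpha}\big)^{-1},$$

which proves (1.3). Part (ii) gives $d(\frac12\log|S|+\alpha)\le e^{-\alpha}$, which proves (1.4). As $d$ is nonincreasing, the two bounds show that $t^n_{\rm mix}(\varepsilon)=\frac12\log|S^n|+O(1)$, and (1.2) follows.

### 3.1. Proof of Theorem 3(i)

Let $L$ be the generator and $\Phi(\eta):=\sum_x\pi(x)\eta(x)$. Then

$$L\Phi(\eta)=-\Phi(\eta)+\sum_x\pi(x)\sum_{y\ne x}q(x,y)\big(\eta(y)-\eta(x)\big)=-\Phi(\eta),$$

because $\pi$ is stationary. Thus $\Phi$ has mean $m:=e^{-t}$ under $\mu_t^{\mathbf 1}$ and mean $0$ under $\mu_\infty$.

A flip at $x$ changes $\Phi$ by $\pm2\pi(x)$, and $c(x,\eta)\le\frac12+q_{\max}$ by (1.1). Hence

$$L(\Phi^2)=2\Phi\,L\Phi+4\sum_xc(x,\cdot)\,\pi(x)^2\le-2\Phi^2+2\sigma^2.$$

The variance $v(t)$ of $\Phi$ under $\mu_t^{\mathbf 1}$ therefore satisfies $v'\le-2v+2\sigma^2$ and $v(0)=0$, so $v(t)\le\sigma^2$. Letting $t\to\infty$ gives the same bound under $\mu_\infty$.

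By Cauchy–Schwarz and $|\mu_t^{\mathbf 1}-\mu_\infty|\le\mu_t^{\mathbf 1}+\mu_\infty$, with sums taken over configurations,

$$
\begin{aligned}
m^2=\Big(\sum(\Phi-\tfrac m2)(\mu_t^{\mathbf 1}-\mu_\infty)\Big)^2
&\le2\|\mu_t^{\mathbf 1}-\mu_\infty\|\sum(\Phi-\tfrac m2)^2(\mu_t^{\mathbf 1}+\mu_\infty)\\
&\le\|\mu_t^{\mathbf 1}-\mu_\infty\|\,(4\sigma^2+m^2).
\end{aligned}
$$

This is the claimed bound. ∎

### 3.2. Proof of Theorem 3(ii)

The following lemma describes the effect of noise on $D$.

**Lemma 4.** *Let $P^+,P^-$ be probability measures on a finite set, let $M:=\frac12(P^++P^-)$, and let $\theta\in[0,1]$. Then the measures*

$$\widetilde P^\pm:=\theta P^\pm+(1-\theta)M\tag{3.1}$$

*satisfy $D(\widetilde P^+,\widetilde P^-)\le\theta^2D(P^+,P^-)$.*

*Proof.* Since $\widetilde P^\pm=M\pm\frac\theta2(P^+-P^-)$, we have the pointwise identity

$$\widetilde P^+\widetilde P^-=\theta^2P^+P^-+(1-\theta^2)M^2.$$

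So at each point, $\sqrt{\widetilde P^+\widetilde P^-}$ is the length of the planar vector $\big(\theta\sqrt{P^+P^-},\ \sqrt{1-\theta^2}\,M\big)$. These vectors sum to $\big(\theta B(P^+,P^-),\ \sqrt{1-\theta^2}\big)$. By the triangle inequality,

$$B(\widetilde P^+,\widetilde P^-)^2\ge\theta^2B(P^+,P^-)^2+1-\theta^2,$$

which is the assertion. ∎

*Proof of Theorem 3(ii).* Let $V_{xy}$ be the deterministic kernel that copies the spin at $y$ to $x$. Let $N_s$ be the kernel of the noise alone, run for time $s$: independently at each site, the spin is kept with probability $e^{-s}$ and is otherwise replaced by a uniform sign.

Condition on the times and the pairs $(x,y)$ of all votes in $[0,t]$, including votes that change nothing. These are almost surely finite in number and are independent of the noise. The conditional transition kernel from time $0$ to time $t$ is thus

$$K_*=N_{s_0}V_{x_1y_1}N_{s_1}\cdots V_{x_ky_k}N_{s_k},\qquad s_0+\dots+s_k=t.\tag{3.2}$$

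By convexity of $\bar d$, it is enough to show that $\bar d(K_*)^2\le|S|e^{-2t}$.

Say that a kernel $K$ *splits* if

$$K(\eta,\cdot)=\bigotimes_{x\in S}P_x^{\eta(x)}\quad\text{for all }\eta,\tag{3.3}$$

where $(A_x)_{x\in S}$ are disjoint sets with union $S$ and $P_x^+,P_x^-$ are probability measures on $\{-1,1\}^{A_x}$. A set $A_x$ may be empty, in which case $P_x^+=P_x^-$ is the trivial measure. The *weight* of the splitting is $\sum_xD(P_x^+,P_x^-)$.

The identity kernel splits with weight $|S|$: take $A_x=\{x\}$ and $P_x^\pm=\delta_{\pm1}$. Now suppose that $K$ splits with weight $W$.

* **Noise.** The spins are independent under $N_s(\eta,\cdot)$. So $N_sK$ splits, with each pair $P_x^\pm$ replaced by the pair $\widetilde P_x^\pm$ of (3.1) for $\theta=e^{-s}$. By Lemma 4, the new weight is at most $e^{-2s}W$.

* **Vote.** We obtain $V_{xy}K$ by putting $\eta(y)$ in place of $\eta(x)$ in (3.3). So $V_{xy}K$ splits, with the pair $P_x^\pm\otimes P_y^\pm$ on $A_x\cup A_y$ assigned to $y$, the empty set assigned to $x$, and all other pairs unchanged. By (2.2), the new weight is at most $W$.

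Building (3.2) from right to left, we find that $K_*$ splits with weight at most $|S|e^{-2t}$. For this splitting and any $\eta,\zeta$, (2.1) and (2.2) give

$$\|K_*(\eta,\cdot)-K_*(\zeta,\cdot)\|^2\le\sum_{x:\,\eta(x)\ne\zeta(x)}D(P_x^+,P_x^-)\le|S|e^{-2t}.$$

This completes the proof of Theorem 3, and with it that of Theorem 1. ∎

## 4. The hypercube and the proof of Theorem 2

We show that deleting the earliest vote from (3.2) cannot decrease $\bar d$. This is the local operation behind the stringy trees of [5], but we compute its effect directly instead of constructing a channel.

*Proof of Theorem 2.* The splittings built in Section 3.2 are *symmetric*, meaning that $P_x^-(\omega)=P_x^+(-\omega)$. Indeed, this holds for the identity and is preserved by both steps.

If $K$ has a symmetric splitting, then

$$\bar d(K)=\|K(\mathbf 1,\cdot)-K(-\mathbf 1,\cdot)\|.\tag{4.1}$$

To see this, compare $K(\eta,\cdot)$ with $K(\zeta,\cdot)$. Discard the factors with $\eta(x)=\zeta(x)$, and reverse all spins in each remaining $A_x$ for which $\eta(x)=-1$. The distance is unchanged, and the two measures have become marginals of $K(\mathbf 1,\cdot)$ and $K(-\mathbf 1,\cdot)$ on a common set of sites.

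We claim that for such $K$,

$$\bar d(N_sV_{xy}K)\le\bar d(N_sK).\tag{4.2}$$

Since $N_sN_{s'}=N_{s+s'}$, applying (4.2) $k$ times to (3.2) gives $\bar d(K_*)\le\bar d(N_t)$. The theorem then follows by convexity.

To prove (4.2), let $\theta=e^{-s}$ and write

$$P_x^\pm=(1\pm u)M_1,\qquad P_y^\pm=(1\pm v)M_2,\qquad\bigotimes_{z\ne x,y}\widetilde P_z^\pm=(1\pm w)M_3,$$

where each $M_i$ is the average of the corresponding pair. Under $M_1\otimes M_2\otimes M_3$, the variables $u,v,w$ are independent and symmetric, with values in $[-1,1]$. With respect to this measure, $N_sV_{xy}K(\pm\mathbf 1,\cdot)$ and $N_sK(\pm\mathbf 1,\cdot)$ have densities

$$\big(1+\kappa uv\pm\theta(u+v)\big)(1\pm w),$$

with $\kappa=1$ and $\kappa=\theta^2$ respectively. By (4.1), it remains to show that

$$\mathbb E\,\big|\theta(u+v)+w(1+\kappa uv)\big|$$

is nonincreasing in $\kappa\in[0,1]$.

Condition on $a=|u|$, $b=|v|$ and $c=|w|$, where without loss of generality $a\ge b$. Using $|r+r'|+|r-r'|=2\max\{|r|,|r'|\}$, we see that twice the conditional expectation equals

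$$\max\{\theta(a+b),\,c(1+\kappa ab)\}+\max\{\theta(a-b),\,c(1-\kappa ab)\}.$$

This is the largest of the four numbers

$$2\theta a,\qquad2c,\qquad\theta(a+b)+c(1-\kappa ab),\qquad\theta(a-b)+c(1+\kappa ab).$$

The fourth may be omitted, since it is at most $\theta a(1-ab)+c(1+ab)\le2\max\{\theta a,c\}$. The other three are nonincreasing in $\kappa$, which proves (4.2). ∎
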